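\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\sq}{\sqrt{-1}}
\renewcommand{\bar}{\overline}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The energy density of discs and rigidity of holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Yang's rigidity theorem for holomorphic maps between
Hermitian manifolds whose holomorphic sectional curvatures have opposite signs.
Starting from the coordinate formula for the Chern curvature, we complete one
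square and apply the second derivative test to one function on a disc. The same
square gives Yang's Hessian estimate on the projective bundle. An example shows
that positive curvature of the domain cannot be weakened to quasi-positive
curvature.
\end{abstract}

\maketitle

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

Let $\gamma$ be a \emph{disc} in a Hermitian manifold $(N,g)$, that is, a
holomorphic map from a neighborhood of $0\in\C$ to $N$. With respect to the flat
coordinate $t$ of $\C$, its energy density is
\[
e_\gamma=|\gamma'|_g^2
=g_{i\bar j}(\gamma)\,\frac{d\gamma^i}{dt}\,\bar{\frac{d\gamma^j}{dt}}.
\]
Since Ahlfors \cite{Ahl38}, it has been customary to bring in curvature through
the Laplacian of $\log e_\gamma$, and to compare two metrics through their
quotient. In this paper we use the Laplacian of $e_\gamma$ itself, which is
linear in the metric, and we compare two metrics through their difference.

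Throughout, manifolds are connected, tangent vectors are of type $(1,0)$, and
$\Delta=\p^2/\p t\,\p\bar t$. We write $R^g$ for the Chern curvature tensor and
abbreviate $R^g(v)=R^g(v,\bar v,v,\bar v)$. The holomorphic sectional curvature
of $v\neq0$ is $H_g(v)=R^g(v)/|v|_g^4$. Our only tool is the following formula.

\begin{theorem}\label{min}
For every tangent vector $v$ of a Hermitian manifold $(N,g)$,
\begin{equation}\label{minformula}
-R^g(v)=\min_{\gamma}\ \Delta e_\gamma(0),
\end{equation}
where $\gamma$ ranges over the discs in $N$ with $\gamma'(0)=v$.
\end{theorem}

\noindent From it we deduce the main theorem of \cite{Yang24} (Theorem~1.2 in
the arXiv version, whose numbering we follow).

\begin{theorem}[Yang]\label{main}
Let $(M,h)$ be a compact Hermitian manifold and $(N,g)$ any Hermitian manifold.
Assume that either
\begin{enumerate}
\item $H_h>0$ and $H_g\leq0$, or
\item $H_h\geq0$ and $H_g<0$.
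\end{enumerate}
Then every holomorphic map $f:M\to N$ is constant.
\end{theorem}

\noindent This theorem descends from the Schwarz lemmas of Ahlfors \cite{Ahl38}
and Yau \cite{Yau78}. Estimates whose constant involves only the two holomorphic
sectional curvatures go back to Chen--Cheng--Lu \cite{CCL79} and Royden
\cite{Roy80}; see also Ni \cite{Ni21}. The three arguments closest to ours all
begin, as ours does, with a vector that $f$ stretches the most. They continue as
follows.

\begin{enumerate}
\item[(A)] Yang \cite{Yang24} proves a Hessian estimate for the quotient
$f^*g/h$ on $\P(T_M)$. He then computes the curvature of the tautological line
bundle in special coordinates.

\item[(B)] Royden's disc technique applies the argument of Ahlfors to the
metrics induced on a well-chosen disc. It rests on Wu's description \cite{Wu73}
of $H_g$ as the largest Gaussian curvature of a tangent disc. Chen--Nie
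\cite[Sections~4--5]{CN22} obtain this description from the induced connection
and the Gauss equation, and prove Theorem~\ref{main} even for almost Hermitian
manifolds. Wan \cite[Sections~1--2]{Wan19} obtains it from the
horizontal--vertical decomposition of the tautological curvature form, and uses
it to prove the Schwarz lemma for compact Finsler domains.

\item[(C)] Xiong--Yang--Yau \cite[Section~2]{XYY24} give the shortest argument
that we know. They extend the vector to a holomorphic field $V$ that is parallel
at one point, and apply the Bochner formula in $T_M$ and in $f^*T_N$. They then
expand $\p\bp\log(|f_*V|^2/|V|^2)$ and absorb the resulting negative gradient
term by the Cauchy--Schwarz inequality.
\end{enumerate}

\noindent The gradient terms in (A) and (C) come from differentiating a quotient
or a logarithm. In (B) they appear as the tangential part of the acceleration of
the disc, which has to be split off to form the second fundamental form. If one
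rescales $h$ until it touches $f^*g$ and subtracts, no such term arises. Thus the
proof below needs no projective bundle, Gauss equation, pull-back connection or
Cauchy--Schwarz inequality, and it quotes no result of Hermitian geometry.

Our contribution is the removal of these steps, and the ingredients that remain
are classical. Theorem~\ref{min} is a version of Wu's description without the
logarithm, and the minimizing disc is the one used in (B). The identity
\eqref{square} behind it is a case of Bochner's formula (cf.\ \cite{KW70}).
Testing a non-negative tensor on a null vector is familiar from Hamilton's
maximum principle \cite{Ham82}.

\medskip

Although we do not need Yang's Hessian estimate \cite[Theorem~1.1]{Yang24}, the
same calculation proves it. Let $\P(T_M)$ be the bundle of lines in $T_M$, with
base coordinates $z^\alpha$ and homogeneous fiber coordinates $W^\alpha$. Put
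$\mathscr H=|W|_h^2$ and $\mathscr Y=|f_*W|_g^2/\mathscr H$.

\begin{theorem}[Yang]\label{hessian}
Every holomorphic map $f:(M,h)\to(N,g)$ of Hermitian manifolds satisfies, on
$\P(T_M)$,
\begin{equation}\label{hess}
\sq\p\bp\mathscr Y\geq\left(\sq\p\bp\log\mathscr H^{-1}\right)\mathscr Y
-\frac{\sq R^g_{i\bar jk\bar\ell}f^i_\alpha\bar{f^j_\beta}f^k_\mu
\bar{f^\ell_\nu}W^\mu\bar{W^\nu}\,dz^\alpha\wedge d\bar z^\beta}{\mathscr H}.
\end{equation}
\end{theorem}

A compact K\"ahler manifold is rationally connected as soon as $H_h$ is
quasi-positive, meaning non-negative everywhere and positive in all directions at
one point \cite{ZZ23}. Applying Theorem~\ref{main} to its rational curves, one
sees that quasi-positivity is enough in case (1) when $h$ is K\"ahler. We use
\eqref{minformula} to show that it is not enough for Hermitian metrics.

\begin{proposition}\label{example}
There are a ruled surface $f:M\to E$ over a flat elliptic curve and a Hermitian
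metric $h$ on $M$ such that $H_h\geq0$ everywhere, and $H_h>0$ in all directions
at every point outside two sections of $f$.
\end{proposition}

Theorem~\ref{min} is proved in Section~\ref{discs} and Theorem~\ref{main} in
Section~\ref{rigidity}. Section~\ref{further}, which is not used in these two
proofs, contains the proofs of Theorem~\ref{hessian} and
Proposition~\ref{example}.

\section{The Chern curvature and the energy density of a disc}\label{discs}

In holomorphic coordinates on $N$, the Chern curvature tensor is
\begin{equation}\label{chern}
R^g_{k\bar\ell i\bar j}=-\p_k\p_{\bar\ell}\,g_{i\bar j}
+g^{p\bar q}\,\p_kg_{i\bar q}\,\p_{\bar\ell}\,g_{p\bar j}.
\end{equation}

\medskip
\noindent\emph{The proof of Theorem \ref{min}.}
Take any holomorphic chart centered at the base point of $v$. At that point,
define a number $S$ and a vector $b$ by
\[
S=(\p_k\p_{\bar\ell}\,g_{i\bar j})\,v^k\bar v^\ell v^i\bar v^j,
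\qquad
g_{i\bar j}\,b^i=(\p_kg_{i\bar j})\,v^kv^i.
\]
Then \eqref{chern} reads $R^g(v)=-S+|b|^2$. If $\gamma$ is a disc with
$\gamma'(0)=v$ and $\gamma''(0)=a$, the product rule gives
\begin{equation}\label{square}
\Delta e_\gamma(0)=S+\langle a,b\rangle+\langle b,a\rangle+|a|^2
=|a+b|^2-R^g(v).
\end{equation}
This is at least $-R^g(v)$, with equality for $\gamma(t)=tv-\frac12t^2b$.\qed

\section{The second derivative test and rigidity of holomorphic maps}
\label{rigidity}

\noindent\emph{The proof of Theorem \ref{main}.}
Suppose that $f$ is not constant. On the compact unit sphere bundle of $M$, the
function $u\mapsto|f_*u|_g^2$ attains a maximum $c>0$ at some vector $v$. By
Theorem~\ref{min}, there is a disc $\gamma$ in $M$ with $\gamma'(0)=v$ and
$\Delta e_\gamma(0)=-R^h(v)$. By the choice of $c$ and $v$, the function
$c\,e_\gamma-e_{f\circ\gamma}$ is non-negative and vanishes at $0$. The second
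derivative test, followed by Theorem~\ref{min} for the disc $f\circ\gamma$ in
$N$, gives
\begin{equation}\label{compare}
0\leq c\,\Delta e_\gamma(0)-\Delta e_{f\circ\gamma}(0)
\leq-c\,R^h(v)+R^g(f_*v).
\end{equation}
Since $v$ and $f_*v$ are non-zero, the right-hand side is negative under either
hypothesis. This is a contradiction.\qed

\begin{remark}
No curvature assumption was used to reach \eqref{compare}, which can be written
as $H_h(v)\leq c\,H_g(f_*v)$. It therefore also contains the known Schwarz lemma
for compact $M$: if $H_h\geq-\lambda$ and $H_g\leq-\kappa$ with $\lambda\geq0$
and $\kappa>0$, then $f^*g\leq(\lambda/\kappa)h$.
\end{remark}

\section{Further applications of the energy density of discs}\label{further}

\subsection{The Hessian estimate on the projective bundle}
Let $\xi$ be a holomorphic vector field along a disc $\sigma$ in $N$. In a
chart, put $v=\sigma'(0)$, $w=\xi(0)$ and $a=\xi'(0)$, and now define $S$ and $b$
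by
\[
S=(\p_k\p_{\bar\ell}\,g_{i\bar j})\,v^k\bar v^\ell w^i\bar w^j,
\qquad
g_{i\bar j}\,b^i=(\p_kg_{i\bar j})\,v^kw^i.
\]
Then $R^g(v,\bar v,w,\bar w)=-S+|b|^2$ by \eqref{chern}, and as in
\eqref{square},
\begin{equation}\label{field}
\Delta|\xi|_g^2(0)=S+2\Re\langle a,b\rangle+|a|^2
=|a+b|^2-R^g(v,\bar v,w,\bar w).
\end{equation}

\medskip
\noindent\emph{The proof of Theorem \ref{hessian}.}
It suffices to check \eqref{hess} on the initial velocity of an arbitrary disc
$t\mapsto(\gamma(t),[W(t)])$ in $\P(T_M)$, where $W$ is a nowhere vanishing
holomorphic vector field along $\gamma$. Replacing $W$ by $e^{\lambda t}W$ with
$\lambda\in\C$ changes no term of \eqref{hess}, so we may assume that
$\p_t\mathscr H(0)=0$. Apply \eqref{field} to $\xi=f_*W$ along $f\circ\gamma$.
At $t=0$ we get
\begin{align*}
\mathscr H\,(\Delta\mathscr Y+\mathscr Y\,\Delta\log\mathscr H)
&=\Delta(\mathscr H\mathscr Y)=\Delta|f_*W|_g^2\\
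&\geq-R^g\bigl(f_*\gamma',\bar{f_*\gamma'},f_*W,\bar{f_*W}\bigr).
\end{align*}
Dividing by $\mathscr H$ gives \eqref{hess}.\qed

\subsection{A ruled surface with quasi-positive holomorphic sectional curvature}
We use the form of metric familiar from the work of Hitchin \cite{Hit75} and
Calabi \cite{Cal82}, without the K\"ahler condition.

\medskip
\noindent\emph{The proof of Proposition \ref{example}.}
Let $L$ be a line bundle of positive degree on an elliptic curve $E$, with a
Hermitian metric of translation invariant curvature. Scale the flat coordinate
$w$ of $E$ so that this curvature is $\sq\,dw\wedge d\bar w$. Let $f:M\to E$ be
obtained from $L$ by adding the section at infinity. Let $M^\circ$ be the
complement of the zero and infinity sections, and let $s$ be the logarithm of the
squared norm on $M^\circ$. Given a point of $E$, we can center $w$ there and
choose a holomorphic fiber coordinate $z$ such that $e^s=|z|^2e^{-|w|^2}$.

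On $M^\circ$, define
\[
h=A(s)\,|\p s|^2+B(s)\,|dw|^2,\qquad
A=\frac{e^s}{(1+e^s)^2},\qquad B=1+\frac{3e^s}{1+e^s}.
\]
The function $B$ is smooth and positive on all of $M$. With $\tilde z=1/z$ we
have
\[
A\,|\p s|^2=\frac{e^{-|w|^2}\,|dz-z\bar w\,dw|^2}{(1+e^s)^2}
=\frac{e^{|w|^2}\,|d\tilde z+\tilde z\bar w\,dw|^2}{(1+e^{-s})^2}.
\]
Hence $h$ extends to a smooth Hermitian metric on $M$.

Near a point of $M^\circ$ with $w=0$, use the coordinates $(\log z,w)$. Let
$\gamma$ be a disc centered at this point, with $\gamma'(0)=v=(x,y)$ and
$\gamma''(0)=(p,q)$. Along $\gamma$ we have $e_\gamma=A|s_t|^2+B|w_t|^2$, and at
$t=0$,
\[
s_t=x,\qquad s_{tt}=p,\qquad s_{t\bar t}=-|y|^2,\qquad s_{tt\bar t}=-q\bar y.
\]
The product rule gives, at $t=0$,
\begin{align*}
\Delta\bigl(A|s_t|^2\bigr)
&=A''|x|^4-3A'|xy|^2+A|y|^4\\
&\qquad+A|p|^2+2A'\Re(p\,\bar x^2)-2A\Re(q\,\bar{xy}),\\
\Delta\bigl(B|w_t|^2\bigr)
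&=B''|xy|^2-B'|y|^4+B|q|^2+2B'\Re(q\,\bar{xy}).
\end{align*}
Since $B'=3A$, the sum is
\[
A''|x|^4-2A|y|^4+\bigl(A|p|^2+2A'\Re(p\,\bar x^2)\bigr)
+\bigl(B|q|^2+4A\Re(q\,\bar{xy})\bigr).
\]
As $p$ and $q$ vary, the two brackets have minima $-(A')^2|x|^4/A$ and
$-4A^2|xy|^2/B$. Moreover $A''-(A')^2/A=A(\log A)''=-2A^2$. By
Theorem~\ref{min},
\[
R^h(v)=2A^2|x|^4+\frac{4A^2}{B}\,|xy|^2+2A|y|^4.
\]
Thus $H_h>0$ on the dense open set $M^\circ$, and $H_h\geq0$ on $M$ by
continuity.\qed

\end{document}
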